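\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sq}{\mathrm S}
\newcommand{\M}{\mathrm M}
\newcommand{\LL}{\mathsf L}
\newcommand{\A}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bb}{\mathfrak b}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newcounter{thms}
\newcounter{other}
\numberwithin{other}{section}
\newtheorem{theorem}[thms]{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{cor}{thms}
\newtheorem{proposition}[other]{Proposition}
\newtheorem{lemma}[other]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[other]{Definition}
\newtheorem{remark}[other]{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{42B20, 46E35}
\keywords{Fractional Leibniz rule, $T(1)$ theorem, multilinear singular integrals, paraproducts, Triebel-Lizorkin norms, trace inequalities.}

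\begin{document}

\title{A $T(1)$ theorem for the fractional Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the multilinear singular integrals that obey the fractional Leibniz rule of order $s>0$. Suppose that the kernel has more than $s$ derivatives in the output variable, and that in each term of the rule some undifferentiated factor has a finite exponent. Then the rule holds for all functions if and only if it holds for bump functions supported on a common cube. In particular, the capacitary conditions of the linear theory disappear, and the validity of the rule depends on the target exponent alone. We also characterize the inhomogeneous rule on $\R^d$ and on Lipschitz domains, and show that the restriction on the exponents cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

The fractional Leibniz rule \cite{KP,CW,GO} estimates $s>0$ derivatives of a product by letting them fall on one factor at a time. For an $m$-linear singular integral $T$ in place of the product, it reads
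\begin{equation}\label{e:leib}
\|T(f_1,\ldots,f_m)\|_{\dot W^{s,p}}\lesssim \LL(\vec f\,)\coloneqq\sum_{j=1}^m\|f_j\|_{\dot W^{s,p_{jj}}}\prod_{i\neq j}\|f_i\|_{p_{ji}},
\end{equation}
where the array of exponents $(p_{ji})$ satisfies
\begin{equation}\label{e:array}
1<p_{ji}\le\infty,\qquad \sum_{i=1}^m\frac1{p_{ji}}=\frac1p>0,\qquad j=1,\ldots,m.
\end{equation}
At order $s=0$, the operators obeying such bounds are described by the $T(1)$ theorems of David-Journ\'e \cite{DJ}, Christ-Journ\'e \cite{CJ} and Grafakos-Torres \cite{GT}. For $s>0$, bounds on smoothness spaces are known for Coifman-Meyer multipliers \cite{NT}, for operators with suitable cancellation \cite{Be,MN}, and under BMO conditions on derivatives of the paraproduct symbols \cite{DGW1}. The work closest to ours is that of Di Plinio, Green and Wick \cite{DGW3}. For integer $s$ and $p>1$, they derive the inhomogeneous form of \eqref{e:leib} from Triebel-Lizorkin conditions on the symbols, the critical ones being measured with an exponent $q>p$. All these conditions are sufficient, and we are not aware of an earlier characterization of \eqref{e:leib}.

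The linear theory suggests that no simple characterization should exist. When $sp\le d$, the Sobolev bounds of a linear operator involve capacities or tree Carleson measures \cite{CMu,MS,PT}, while conditions on single cubes correspond to restricted type estimates \cite{DGW2}. The recent characterizations by BMO and $L^\infty$ testing in \cite{DP} concern stronger, sparse and weighted, linear estimates. This article shows that for $m\geq2$ the obstruction disappears.

Call the index $j$ \emph{degenerate} if $p_{jj}=p$, that is, if $p_{ji}=\infty$ for all $i\ne j$, and call the array \emph{nondegenerate} if it has no degenerate index. Our main result is Theorem \ref{t:main}. It states that for every $s>0$ and every nondegenerate array, a singular integral whose kernel has more than $s$ derivatives in the output variable obeys \eqref{e:leib} if and only if
\begin{equation}\label{e:test}
\|T(\phi_1,\ldots,\phi_m)\|_{\dot W^{s,p}}\lesssim \ell(Q)^{-s}|Q|^{\frac1p}
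\end{equation}
for all cubes $Q$ and all normalized bump functions $\phi_1,\ldots,\phi_m$ on $Q$. This is the analogue of Stein's formulation of the $T(1)$ theorem \cite[Ch.\ VII, \S3]{St2}. The whole range $\frac1m<p<\infty$ is covered. We assume neither Lebesgue space bounds nor regularity of the kernel in the input variables, and the adjoints need not be tested. For a simple instance, let $a$ be bounded and $1<p<d$. Then $(f,g)\mapsto afg$ obeys the nondegenerate rules of order one exactly when $\int_Q|\nabla a|^p\lesssim\ell(Q)^{d-p}$, whereas the boundedness of $f\mapsto af$ on $\dot W^{1,p}$ is a capacitary condition.

Since \eqref{e:test} does not involve the $p_{ji}$, one Leibniz rule implies all nondegenerate ones with the same target; see Corollary \ref{c:extra}. Theorem \ref{t:dom} treats the inhomogeneous rule, on $\R^d$ and on Lipschitz domains. For nondegenerate exponents, it shows that the conditions of \cite{DGW3} on the polynomial symbols may be taken with $q=p$, and that they then become necessary. For degenerate arrays \eqref{e:test} is in general insufficient, by Proposition \ref{p:ex}. Theorem \ref{t:deg} identifies the missing condition as the boundedness of linear operators such as $T(\cdot,1,\ldots,1)$, provided that either $sp>d$ or all rows of the array coincide. Some degenerate arrays with $sp\le d$ are left open, among them the one with $p_{jj}=p$ for all $j$.

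The proof has two parts. As in \cite{DGW1,DGW3}, we separate $T$ into paraproducts attached to monomials and a remainder. We do so by decomposing $f_1\otimes\cdots\otimes f_m$ into atoms along the diagonal of $\R^{md}$, after which the remainder is almost diagonal in the sense of \cite{FJ}. We then bound the paraproducts by a geometric mean of the $m$ terms of $\LL(\vec f\,)$, whose weights form the stationary distribution of a Markov chain built from the exponents. Degenerate indices are the only possible absorbing states. Two earlier ideas lie behind this step. Bourgain and Li \cite{BL} interpolated between the terms of the Leibniz rule to reach its $L^\infty$ endpoint. Maz'ya \cite[\S1.4.7]{Ma} showed that multiplicative trace inequalities are governed by growth conditions instead of capacities; see also \cite{MV}.

\subsection*{Notational conventions}
Throughout, $d\ge1$, $m\ge2$, $s>0$ and $n=\lfloor s\rfloor$. A cube $Q\subset\R^d$ has sidelength $\ell(Q)$ and center $c(Q)$, and $\bar c(Q)=(c(Q),\ldots,c(Q))\in\R^{md}$. The dyadic grid is $\D$, its cubes of sidelength $2^{-k}$ form $\D_k$, and those contained in $R$ form $\D(R)$. We write
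\[
\dd(P,Q)=\max\{\ell(P),\ell(Q),|c(P)-c(Q)|\},\qquad \avg{f}_{r,Q}=|Q|^{-\frac1r}\|f\one_Q\|_r,\qquad \avg f_Q=\avg f_{1,Q}.
\]
The maximal operator is $\M$, and $\psi(u)$ is the pairing of a test function $\psi$ with a distribution $u$. The inputs $f_i$ belong to $C_c^\infty(\R^d)$.

For $r<\infty$, the norm of $\dot W^{s,r}$ is that of $\dot F^s_{r,2}$. Thus it is $\|D^su\|_r$ when $r>1$, where $D^s=(-\Delta)^{s/2}$, and the Hardy space norm of $D^su$ when $r\le1$. The norm of $\dot W^{s,\infty}$ is $\|\nabla^su\|_\infty$ if $s$ is an integer and $\|D^su\|_\infty$ otherwise. Implied constants may depend on $d,m,s$, on the exponents and on the smoothness parameters.

\section{Wavelet coefficients, oscillations}\label{s:wav}

\subsection{Wavelet classes}
Let $\Phi^N(Q)$ be the class of $\phi\in C_c^\infty(Q)$ with $\|\partial^\alpha\phi\|_\infty\le\ell(Q)^{-|\alpha|}$ for $|\alpha|\le N$, and let $\Phi_m^N(Q)$ be the same class on $Q^m\subset\R^{md}$. If $\phi\in\Phi^N(Q)$ and $N>s$, then
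\begin{equation}\label{e:bump}
\|\phi\|_r\le|Q|^{\frac1r},\qquad\|\phi\|_{\dot W^{s,r}}\lesssim\ell(Q)^{-s}|Q|^{\frac1r},\qquad 1<r\le\infty.
\end{equation}
From now on $N$ is an integer with $N\ge N_0\coloneqq n+md+2$. The cancellative class and the intrinsic wavelet coefficients are
\[
\Psi^N(Q)=\Big\{\psi\in|Q|^{-1}\Phi^N(3Q):\int x^\alpha\psi=0,\ |\alpha|\le N\Big\},\qquad \Psi_Q(u)=\sup_{\psi\in\Psi^N(Q)}|\psi(u)|.
\]

\subsection{Triebel-Lizorkin norms}
For a sequence $\bb=\{b_Q:Q\in\D\}$ and $a\geq 0$, set
\[
\Sq^s_R\bb=\Big(\sum_{Q\in\D(R)}\frac{|b_Q|^2}{\ell(Q)^{2s}}\one_Q\Big)^{\frac12},\qquad \|\bb\|_{\dot F^{s,-a}_{p,2}}=\sup_{R\in\D}\ell(R)^{a}\avg{\Sq^s_R\bb}_{p,R}.
\]
The notation is that of \cite{DGW3}. We write $\Sq^s\bb$ when the sum runs over all of $\D$. The Littlewood-Paley characterization of Sobolev spaces, see \cite[\S\S2--3]{FJ}, gives
\begin{equation}\label{e:LP}
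\|u\|_{\dot W^{s,p}}\sim\big\|\Sq^s\{\Psi_Q(u)\}\big\|_p,\qquad \tfrac1m<p<\infty.
\end{equation}
We only use \eqref{e:LP} when $u$ is the sum of a compactly supported distribution and a bounded function vanishing at infinity, so that there is no ambiguity modulo polynomials. We also need the following form of the Carleson embedding theorem.

\begin{lemma}\label{l:carl}
Let $0<p<\infty$, and suppose that $\avg{\Sq^0_R\bb}_{\min\{p,2\},R}\le1$ for all $R\in\D$. Then $\|\Sq^0\{b_Qu_Q\}\|_p\lesssim\|u^*\|_p$ for all $u_Q\geq0$, where $u^*=\sup_Qu_Q\one_Q$.
\end{lemma}
\begin{proof}
Let $p\le2$. The cubes with $2^\nu<u_Q\le2^{\nu+1}$ lie in the maximal dyadic cubes of $\{u^*>2^\nu\}$. By subadditivity of $t^{p/2}$, the $p$-th power of the left side is at most $\sum_\nu2^{(\nu+1)p}|\{u^*>2^\nu\}|$. For $p>2$, apply the case $p=2$ to $u_Q\avg g_Q^{1/2}$ with $0\le g\in L^{(p/2)'}$. This gives $\int(\Sq^0\{b_Qu_Q\})^2g\lesssim\int(u^*)^2\M g$, and duality concludes the proof.
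\end{proof}

\subsection{Local polynomial approximation}
Fix $\varphi\in C_c^\infty(B(0,\frac12))$ with integral one, whose moments of orders $1,\ldots,N$ vanish. Set $\A_kf=2^{kd}\varphi(2^k\cdot)*f$, and $\A_Q=\A_k$ for $Q\in\D_k$. These averages reproduce the polynomials of degree at most $N$. Define
\[
\omega_P(f)=\inf_{\deg\pi\le N}\avg{f-\pi}_{7P}\le\avg f_{7P}.
\]
For $P\in\D_k$, subtracting a polynomial from $f$ shows that
\begin{equation}\label{e:osc}
\avg{f-\A_kf}_{5P}+\ell(P)^{|\alpha|}\sup_{5P}|\partial^\alpha(\A_k-\A_{k-1})f|\lesssim\omega_P(f),\qquad|\alpha|\le N.
\end{equation}
Also, $|\partial^\alpha\A_kf|+|\partial^\alpha\A_{k-1}f|\lesssim\ell(P)^{-|\alpha|}\avg f_{7P}$ on $5P$. Dorronsoro's theorem \cite{Do} and its endpoint form state that
\begin{equation}\label{e:dor}
\|\Sq^s\omega(f)\|_r\lesssim\|f\|_{\dot W^{s,r}}\quad(1<r<\infty),\qquad\sup_{R\in\D}\avg{\Sq_R^s\omega(f)}_{2,R}\lesssim\|f\|_{\dot W^{s,\infty}}.
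\end{equation}
The second estimate follows from the first, with $r=2$, by localization to a dilate of $R$. The norm $\LL(\vec f\,)$ enters the representation of $T$ through the sequence
\[
\lambda_P=\sum_{j=1}^m\omega_P(f_j)\prod_{i\ne j}\avg{f_i}_{7P}.
\]

\begin{lemma}\label{l:lambda}
For every array \eqref{e:array}, $\|\Sq^s\lambda\|_p\lesssim\LL(\vec f\,)$.
\end{lemma}
\begin{proof}
Consider the $j$-th summand, and note that $\prod_{i\ne j}\avg{f_i}_{7P}\lesssim\prod_{i\ne j}\M f_i$ on $P$. If $p_{jj}<\infty$, use H\"older's inequality and the first estimate in \eqref{e:dor}. If $p_{jj}=\infty$, use Lemma \ref{l:carl} and the second.
\end{proof}

\section{Leibniz rules for paraproducts}\label{s:pp}

Let $\gamma=(\gamma_1,\ldots,\gamma_m)\in(\mathbb N^d)^m$ with $|\gamma|\le s$. The paraproduct of order $\gamma$ with symbol $\bb$ is identified with its sequence of wavelet coefficients,
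\[
\Pi^\gamma_\bb(\vec f\,)_Q=b_Q\prod_{i=1}^m\partial^{\gamma_i}\A_Qf_i(c(Q)),\qquad Q\in\D.
\]

\begin{theorem}\label{t:para}
Suppose that for every degenerate index $j$, either $|\gamma|=s$ or $\gamma_i\ne0$ for some $i\ne j$. Then the best constant in
\[
\|\Sq^s\Pi^\gamma_\bb(\vec f\,)\|_p\le C\,\LL(\vec f\,)
\]
is comparable to $\|\bb\|_{\dot F^{s,|\gamma|-s}_{p,2}}$. In particular, this holds for all $\gamma$ when the array is nondegenerate.
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{DGW3}, the right hand side is a single product of Sobolev norms and the exponent of the symbol norm has an $\varepsilon$ loss. The absence of a loss here comes from using several terms of $\LL(\vec f\,)$ at once.
\end{remark}

\subsection{A multilinear trace inequality}
Set
\[
g_i=|\gamma_i|,\qquad\alpha=(s-|\gamma|)p,\qquad V_i=\sup_{Q\in\D}|\partial^{\gamma_i}\A_Qf_i(c(Q))|\one_Q,
\]
and introduce the nonnegative \emph{rates}
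\begin{equation}\label{e:rates}
q_{ji}=g_i+\frac\alpha{p_{ji}}\quad(i\ne j),\qquad q_j=\sum_{i\ne j}q_{ji}=s-g_j-\frac\alpha{p_{jj}}.
\end{equation}
The last equality follows from \eqref{e:array}.

\begin{lemma}\label{l:trace}
Let $\mu$ be a measure with $\mu(R)\le\ell(R)^{d-\alpha}$ for all $R\in\D$, taken to be Lebesgue measure if $\alpha=0$. If $q_j>0$ for all $j$, then
\[
\Big\|\prod_{i=1}^mV_i\Big\|_{L^p(\mu)}\lesssim\LL(\vec f\,).
\]
\end{lemma}
\begin{proof}
We first claim that for $u_P\ge0$ and $1<r\le\infty$,
\begin{equation}\label{e:transfer}
\Big\|\sup_P\ell(P)^{\frac\alpha r}u_P\one_P\Big\|_{L^r(\mu)}\lesssim\|u^*\|_{r}.
\end{equation}
This is trivial if $\alpha=0$ or $r=\infty$. Otherwise, the $r$-th power of the left side is at most $\sum_P\ell(P)^\alpha\mu(P)u_P^r$. Summing scale by scale,
\[
\sum_{P\in\D(R)}\ell(P)^\alpha\mu(P)\lesssim\ell(R)^\alpha\mu(R)\le|R|,
\]
so that \eqref{e:transfer} follows from Lemma \ref{l:carl} with exponent $2$. Now define
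\[
U_{ii}=\sup_P\ell(P)^{\frac\alpha{p_{ii}}-s}\omega_P(f_i)\one_P,\qquad U_{ji}=\sup_P\ell(P)^{\frac\alpha{p_{ji}}}\avg{f_i}_{7P}\one_P\quad(j\ne i).
\]
By \eqref{e:transfer}, \eqref{e:dor} and the maximal theorem,
\begin{equation}\label{e:U}
\|U_{ii}\|_{L^{p_{ii}}(\mu)}\lesssim\|f_i\|_{\dot W^{s,p_{ii}}},\qquad\|U_{ji}\|_{L^{p_{ji}}(\mu)}\lesssim\|f_i\|_{p_{ji}}.
\end{equation}
Write $\A_lf_i=\sum_{k\le l}(\A_k-\A_{k-1})f_i$. Then \eqref{e:osc} and \eqref{e:rates} yield
\begin{equation}\label{e:V}
V_i(x)\lesssim\sum_{P\ni x}\ell(P)^{-g_i}\omega_P(f_i)\le\sum_{P\ni x}\min\Big\{\ell(P)^{q_i}U_{ii}(x),\ \min_{j\ne i}\ell(P)^{-q_{ji}}U_{ji}(x)\Big\}.
\end{equation}

For small $\varepsilon>0$, the matrix with off-diagonal entries $\varepsilon q_{ji}$ and diagonal entries $1-\varepsilon q_j$ is stochastic. It therefore has an invariant probability vector $(t_1,\ldots,t_m)$, which satisfies
\begin{equation}\label{e:stat}
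t_iq_i=\sum_{j\ne i}t_jq_{ji},\qquad i=1,\ldots,m.
\end{equation}
Since $q_i>0$, no $t_i$ equals one. We claim that, $\mu$-almost everywhere,
\begin{equation}\label{e:geo}
V_i\lesssim\prod_{j:\,t_j>0}U_{ji}^{t_j},\qquad i=1,\ldots,m.
\end{equation}
Suppose that $t_i>0$. Bound the inner minimum in \eqref{e:V} by the geometric mean with weights $t_j/(1-t_i)$. By \eqref{e:stat}, this mean equals $\ell(P)^{-q'}W$, where
\[
q'=\frac{t_iq_i}{1-t_i}>0,\qquad W=\prod_{j\ne i}U_{ji}^{t_j/(1-t_i)}.
\]
As in Hedberg's inequality \cite{He}, we split the sum at the scale where the two bounds agree. Since $q'/(q_i+q')=t_i$, this gives $V_i\lesssim U_{ii}^{t_i}W^{1-t_i}$, which is \eqref{e:geo}.

Suppose instead that $t_i=0$. Then \eqref{e:stat} forces $q_{ji}=0$ whenever $t_j>0$. Hence $\gamma_i=0$, and $U_{ji}=\sup_P\avg{f_i}_{7P}\one_P\gtrsim V_i$ for all such $j$. So \eqref{e:geo} holds again.

Multiplying the inequalities \eqref{e:geo}, we obtain
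\[
\prod_{i}V_i\lesssim\prod_{j:\,t_j>0}\Big(\prod_iU_{ji}\Big)^{t_j}\le\sum_j\prod_iU_{ji}.
\]
H\"older's inequality and \eqref{e:U} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:para}}
For the lower bound, fix $R\in\D$ and take $f_i=\chi\cdot(x-c(R))^{\gamma_i}$, where $\chi\in C\Phi^N(9R)$ equals one on $7R$. Then $\Pi_\bb^\gamma(\vec f\,)_Q=\gamma!\,b_Q$ for $Q\in\D(R)$, while $\LL(\vec f\,)\lesssim\ell(R)^{|\gamma|-s}|R|^{1/p}$ by \eqref{e:bump}.

For the upper bound, let $a=s-|\gamma|$ and normalize $\|\bb\|_{\dot F^{s,-a}_{p,2}}=1$. Suppose first that $a>0$. We have $\ell(Q)^{-s}|b_Q|\le\ell(Q)^{-a}$, so that the cubes containing $R$ contribute $O(\ell(R)^{-a})$ to $\Sq^s\bb$ on $R$. Therefore $\mathrm d\mu=(\Sq^s\bb)^p\,\mathrm dx$ satisfies $\mu(R)\lesssim\ell(R)^{d-\alpha}$. Each $q_j$ is positive: for nondegenerate $j$ because $\alpha>0$, and for degenerate $j$ by assumption. As
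\[
\Sq^s\Pi_\bb^\gamma(\vec f\,)\le\Sq^s\bb\cdot\prod_iV_i,
\]
Lemma \ref{l:trace} gives the result.

If $a=0$, then $s$ is an integer, and Lemma \ref{l:carl} reduces us to estimating $\|\prod_iV_i\|_p$. When at least two $\gamma_i$ are nonzero, all $q_j$ are positive and Lemma \ref{l:trace} applies. When only $\gamma_j$ is nonzero, we have $V_j\lesssim\M(\nabla^sf_j)$ and $V_i\lesssim\M f_i$ for $i\ne j$, and H\"older's inequality suffices. \qed

\section{Representation and Leibniz rules for multilinear singular integrals}\label{s:rep}

By the Schwartz kernel theorem, we may regard a continuous $m$-linear operator on test functions as a linear operator $T:C_c^\infty(\R^{md})\to C_c^\infty(\R^d)'$, with $T(\vec f\,)=T(f_1\otimes\cdots\otimes f_m)$. For $x\in\R^d$ and $y\in\R^{md}$, let $\rho(x,y)=\sum_i|x-y_i|$.

\begin{definition}\label{d:si}
We call $T$ an \emph{$s$-smooth singular integral} if there are $\sigma\in(s,n+1)$ and a measurable kernel $K$ with the following properties. First,
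\[
\langle TF,g\rangle=\iint K(x,y)F(y)g(x)\,\mathrm dy\,\mathrm dx
\]
whenever $\rho$ does not vanish on $\supp g\times\supp F$. Second, for $|x-x'|\le\rho(x,y)/2m$,
\[
|\nabla_x^kK(x,y)|\lesssim\rho(x,y)^{-md-k}\quad(0\le k\le n),\qquad|\nabla^n_xK(x,y)-\nabla_x^nK(x',y)|\lesssim\frac{|x-x'|^{\sigma-n}}{\rho(x,y)^{md+\sigma}}.
\]
\end{definition}

Let $\psi\in\Psi^N(Q)$. If $\rho(x,y)\ge\ell(Q)/4$ for all $x\in3Q$, then
\begin{equation}\label{e:off}
\Big|\int K(x,y)\psi(x)\,\mathrm dx\Big|\lesssim\frac{\ell(Q)^\sigma}{\rho(c(Q),y)^{md+\sigma}}.
\end{equation}
This follows from Taylor's formula when $\rho(c(Q),y)\gg\ell(Q)$, and from the size estimate otherwise. Consequently, $\psi(TH)$ is defined for every smooth $H$ with $|H(y)|\lesssim(1+|y|)^n$: we split $H$ with a cutoff and use the kernel on the far part. In the same way, $TF(x)=O(|x|^{-md})$ at infinity for $F\in C_c^\infty(\R^{md})$, so that the moments of $TF$ of order less than $(m-1)d$ are defined.

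\subsection{Testing conditions}
For $\gamma\in(\mathbb N^d)^m$ with $|\gamma|\le n$, the \emph{paraproduct symbol of order $\gamma$} is the sequence $\bb^\gamma$ given by
\[
b_Q^\gamma=\sup_{\psi\in\Psi^N(Q)}\big|\psi\big(T[(y-\bar c(Q))^\gamma]\big)\big|.
\]
We consider the three conditions
\begin{align}
&|\langle TF,\phi\rangle|\lesssim|Q|&&\text{for all cubes $Q$, } F\in\Phi_m^N(Q),\ \phi\in\Phi^N(Q);\label{e:W}\\
&\|\bb^\gamma\|_{\dot F^{s,|\gamma|-s}_{p,2}}<\infty&&\text{for all }|\gamma|\le n;\label{e:S}\\
&\textstyle\int x^\beta\,TF=0&&\text{for all }F\in C_c^\infty(\R^{md}),\ |\beta|\le\tfrac dp-d-s.\label{e:M}
\end{align}
The first is the weak boundedness property. The last is void when $s>d(\frac1p-1)$, in particular when $p\geq1$.

\begin{theorem}\label{t:main}
Let $T$ be an $s$-smooth singular integral, let $(p_{ji})$ be a nondegenerate array with target $p$, and let $M>s$ be an integer. The following are equivalent.
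\begin{itemize}
\item[\rm(i)] The Leibniz rule \eqref{e:leib} holds for all $f_1,\ldots,f_m\in C_c^\infty(\R^d)$.
\item[\rm(ii)] Estimate \eqref{e:test} holds uniformly over all cubes $Q$ and all $\phi_1,\ldots,\phi_m\in\Phi^M(Q)$.
\item[\rm(iii)] Conditions \eqref{e:W}, \eqref{e:S} and \eqref{e:M} hold for some $N\ge N_0$.
\end{itemize}
The best constants in {\rm(i)} and {\rm(ii)} are comparable, up to adding the kernel constant. The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} also hold for degenerate arrays.
\end{theorem}

\begin{cor}\label{c:extra}
Suppose that an $s$-smooth singular integral obeys \eqref{e:leib} for one array with target $p$. Then it obeys \eqref{e:leib} for every nondegenerate array with target $p$, and for every nondegenerate array whose target $r<p$ satisfies $s>d(\frac1r-1)$.
\end{cor}

Indeed, \eqref{e:W} does not involve $p$, and \eqref{e:S} for $p$ implies \eqref{e:S} for $r$ by H\"older's inequality. Theorem \ref{t:main} rests on the following representation, in which $\tau_QH$ denotes the Taylor polynomial of $H$ of degree $n$ at $\bar c(Q)$.

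\begin{proposition}\label{p:rep}
Let $T$ be an $s$-smooth singular integral satisfying \eqref{e:W} and \eqref{e:M}, and let $(p_{ji})$ be any array with target $p$. For each $\vec f$ there is a sequence $e=\{e_Q\}$ with $\|\Sq^se\|_p\lesssim\LL(\vec f\,)$ such that
\begin{equation}\label{e:rep}
\Big|\psi\big(T(\vec f\,)\big)-\psi\big(T[\tau_Q(\A_Qf_1\otimes\cdots\otimes\A_Qf_m)]\big)\Big|\le e_Q
\end{equation}
for all $Q\in\D$ and $\psi\in\Psi^N(Q)$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:rep}}\label{ss:rep}
An \emph{atom} on $P\in\D$ is a sum $G=G'+G''$, where $G'\in\Phi_m^N(5P)$, and $G''\in C_c^\infty((5P)^m)$ satisfies
\[
\|G''\|_1\le|P|^m,\qquad\rho(x,y)\ge\ell(P)/4\quad\text{for all }x\in\R^d,\ y\in\supp G''.
\]
Let $J=d/\min\{1,p\}$, and note that $J<md$. If $s>J-d$, set $L=-1$ and $\kappa=d$. Otherwise, set $L=\lfloor J-d-s\rfloor$ and choose $\kappa$ with $J-s<\kappa<\min\{d+L+1,md\}$. In both cases $\kappa+s>J$, and by \eqref{e:M} the moments of $TG$ vanish up to order $L$. Define
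\[
a_{QP}=\Big(\frac{\max\{\ell(P),\ell(Q)\}}{\dd(P,Q)}\Big)^{md+\sigma}\times\begin{cases}(\ell(Q)/\ell(P))^\sigma,&\ell(Q)\le\ell(P),\\(\ell(P)/\ell(Q))^\kappa,&\ell(Q)>\ell(P).\end{cases}
\]
From \eqref{e:W} on $5Q$ and \eqref{e:off} we also record that, for $\psi\in\Psi^N(Q)$,
\begin{equation}\label{e:local}
|\psi(TH)|\lesssim\sum_{|\alpha|\le N}\ell(Q)^{|\alpha|}\sup_{(5Q)^m}|\partial^\alpha H|+\ell(Q)^\sigma\int_{\R^{md}\setminus(4Q)^m}\frac{|H(y)|\,\mathrm dy}{|y-\bar c(Q)|^{md+\sigma}}.
\end{equation}

\begin{lemma}\label{l:atom}
If $G$ is an atom on $P$ and $\psi\in\Psi^N(Q)$, then
\[
\big|\psi(TG)-\one_{\{\ell(Q)\le\ell(P)\}}\,\psi(T[\tau_QG])\big|\lesssim a_{QP}.
\]
\end{lemma}
\begin{proof}
Suppose that $\dd(P,Q)$ exceeds a large dimensional multiple of $\max\{\ell(P),\ell(Q)\}$. Then $\tau_QG=0$, and \eqref{e:off} gives
\[
|\psi(TG)|\lesssim\ell(Q)^\sigma|P|^m\dd(P,Q)^{-md-\sigma}\le a_{QP}.
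\]
We may thus assume that $\dd(P,Q)\sim\max\{\ell(P),\ell(Q)\}$.

Let $\ell(Q)\le\ell(P)$. Then $\tau_QG''=0$, and $|\psi(TG'')|\lesssim(\ell(Q)/\ell(P))^\sigma$ by \eqref{e:off}. The function $H=G'-\tau_QG'$ satisfies
\[
|H(y)|\lesssim\min\{t^{n+1},t^n\},\qquad t=|y-\bar c(Q)|/\ell(P),
\]
as well as $\ell(Q)^{|\alpha|}|\partial^\alpha H|\lesssim(\ell(Q)/\ell(P))^{n+1}$ on $(5Q)^m$ for $|\alpha|\le N$. Since $n<\sigma<n+1$, estimate \eqref{e:local} yields $|\psi(TH)|\lesssim(\ell(Q)/\ell(P))^\sigma$.

Let $\ell(Q)>\ell(P)$ and $u=TG$. By \eqref{e:W} for $G'$ and the size of the kernel,
\[
|\phi(u)|\lesssim|P|\quad\text{for }\phi\in\Phi^N(9P),\qquad|u(x)|\lesssim\frac{|P|^m}{|x-c(P)|^{md}}\quad\text{for }x\notin7P.
\]
Let $h$ be $\psi$ minus its Taylor polynomial of degree $L$ at $c(P)$, with $h=\psi$ if $L=-1$. Then $\psi(u)=h(u)$. Take $\chi\in C\Phi^N(9P)$ equal to one on $7P$. We have
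\[
\chi h\in\frac C{|Q|}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^{L+1}\Phi^N(9P),\qquad|h(x)|\lesssim\frac1{|Q|}\Big(\frac{|x-c(P)|}{\ell(Q)}\Big)^{\kappa-d}.
\]
Thus $\chi h$ contributes $O((\ell(P)/\ell(Q))^{d+L+1})$. As $\kappa<md$, the function $(1-\chi)h$ contributes $O((\ell(P)/\ell(Q))^\kappa)$. Both are $O(a_{QP})$.
\end{proof}

We now decompose $F=f_1\otimes\cdots\otimes f_m$ into atoms. Take $\zeta\in C_c^\infty(B(0,1))$ equal to one on $B(0,\frac12)$, and put
\[
\eta_k(y)=\prod_{i=2}^m\zeta(2^k(y_i-y_1)),\qquad F^k=\A_kf_1\otimes\cdots\otimes\A_kf_m,\qquad E_k=\eta_k(F-F^{k-1}).
\]
Let $\{\theta_P:P\in\D_k\}$ be a partition of unity on $\R^d$ with $\theta_P\in C\Phi^N(3P)$. Then
\begin{equation}\label{e:atoms}
E_k-E_{k+1}=\sum_{P\in\D_k}G_P,\qquad G_P=\theta_P(y_1)\big[\eta_k(F^k-F^{k-1})+(\eta_k-\eta_{k+1})(F-F^k)\big],
\end{equation}
and the sum has finitely many nonzero terms. Telescope the two differences of tensor products one factor at a time and use \eqref{e:osc}. This shows that $G_P$ is $C\lambda_P$ times an atom on $P$, with the two terms in brackets producing $G'$ and $G''$.

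Fix $Q\in\D_l$ and $\psi\in\Psi^N(Q)$. We check that the sum of \eqref{e:atoms} over $k$ recovers $\psi(TF)$. As $k\to\infty$, each derivative of $F-F^{k-1}$ is $O(2^{-k(N+1)})$. Hence $E_k$ is a sum of $O(2^{kd})$ atoms with coefficients $O(2^{-k(N+1)})$, and $\psi(TE_k)\to0$ by Lemma \ref{l:atom}. As $k\to-\infty$, we eventually have $F-E_k=\eta_kF^{k-1}$. This tends to zero uniformly with all its derivatives, so that $\psi(TE_k)\to\psi(TF)$ by \eqref{e:local}.

Next, every $\eta_k$ equals one near $\bar c(Q)$, whence
\[
\sum_{k\le l}\sum_{P\in\D_k}\tau_QG_P=\sum_{k\le l}\tau_Q(F^k-F^{k-1})=\tau_QF^l.
\]
Lemma \ref{l:atom} therefore proves \eqref{e:rep} with $e_Q=C\sum_Pa_{QP}\lambda_P$.

It remains to estimate $e$. Choose $r<\min\{1,p\}$ with $d/r<\min\{\kappa+s,md+\sigma\}$. By \cite[Lemma A.2]{FJ}, for $x\in Q\in\D_l$,
\[
\sum_{P\in\D_k}\lambda_P\Big(\frac{\max\{\ell(P),\ell(Q)\}}{\dd(P,Q)}\Big)^{md+\sigma}\lesssim2^{\frac dr(k-l)_+}\big(\M\Lambda_k^r(x)\big)^{\frac1r},\qquad\Lambda_k=\sum_{P\in\D_k}\lambda_P\one_P.
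\]
Hence, with $\varepsilon=\min\{\sigma-s,\kappa+s-d/r\}>0$,
\[
2^{ls}e_Q\lesssim\sum_k2^{-\varepsilon|k-l|}\,2^{ks}\big(\M\Lambda_k^r(x)\big)^{\frac1r}.
\]
Young's inequality in $\ell^2$ and the Fefferman-Stein inequality in $L^{p/r}(\ell^{2/r})$ give $\|\Sq^se\|_p\lesssim\|\Sq^s\lambda\|_p$. We conclude by Lemma \ref{l:lambda}. \qed

\subsection{Proof of Theorem \ref{t:main}}\label{ss:main}
The implication (i)$\Rightarrow$(ii) follows from \eqref{e:bump}. If (iii) holds, expanding the Taylor polynomial in \eqref{e:rep} gives
\begin{equation}\label{e:final}
\Psi_Q\big(T(\vec f\,)\big)\le e_Q+\sum_{|\gamma|\le n}\big|\Pi^\gamma_{\bb^\gamma}(\vec f\,)_Q\big|.
\end{equation}
Then (i) follows from \eqref{e:LP}, Proposition \ref{p:rep} and Theorem \ref{t:para}. We assume (ii) and prove (iii) with $N=\max\{N_0,mM+md+1\}$. All the estimates are linear in the testing and kernel constants, which gives the quantitative statement.

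\emph{Weak boundedness.} Let $u=T(\phi_1,\ldots,\phi_m)$ with $\phi_i\in\Phi^M(Q)$, and let $\phi\in\Phi^N(Q)$. Let $Q'\subset5Q$ be a translate of $Q$ at distance $\ell(Q)$ from it. Choose $\tilde\phi\in C\Phi^N(Q')$ with the same moments as $\phi$ up to order $N$. The size of the kernel gives $|\tilde\phi(u)|\lesssim|Q|$. Moreover, $\phi-\tilde\phi\in C|Q|\Psi^N(Q^*)$ for a dyadic cube $Q^*$ with $\ell(Q^*)\sim\ell(Q)$. By \eqref{e:LP} and (ii),
\[
\Psi_{Q^*}(u)\lesssim\ell(Q)^s|Q|^{-\frac1p}\|u\|_{\dot W^{s,p}}\lesssim1.
\]
Thus $|\phi(u)|\lesssim|Q|$. For a general $F\in\Phi_m^N(Q)$, expand $F$ in Fourier series on $(2Q)^m$ and multiply by a tensor product cutoff. This gives
\begin{equation}\label{e:fourier}
F=\sum_{\xi\in\mathbb Z^{md}}c_\xi\,\phi_1^\xi\otimes\cdots\otimes\phi_m^\xi,\qquad\phi_i^\xi\in\Phi^M(2Q),\qquad|c_\xi|\lesssim(1+|\xi|)^{mM-N},
\end{equation}
with convergence in $C_c^\infty$. The coefficients are summable, and \eqref{e:W} follows.

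\emph{The symbols.} Fix $R\in\D$ and $\chi\in C\Phi^M(9R)$ equal to one on $7R$. For $|\beta|\le n$, let $u^\beta=T(\phi_1,\ldots,\phi_m)$ with $\phi_i=\chi\cdot(x-c(R))^{\beta_i}$. By (ii),
\[
\|u^\beta\|_{\dot W^{s,p}}\lesssim\ell(R)^{|\beta|-s}|R|^{\frac1p}.
\]
If $Q\in\D(R)$ and $\psi\in\Psi^N(Q)$, then \eqref{e:off} gives
\[
\big|\psi\big(T[(y-\bar c(R))^\beta]\big)-\psi(u^\beta)\big|\lesssim\ell(Q)^\sigma\ell(R)^{|\beta|-\sigma}.
\]
Expanding $(y-\bar c(Q))^\gamma$ in powers of $y-\bar c(R)$, we find
\[
b_Q^\gamma\lesssim\sum_{\beta\le\gamma}\ell(R)^{|\gamma|-|\beta|}\Psi_Q(u^\beta)+\ell(Q)^\sigma\ell(R)^{|\gamma|-\sigma},\qquad Q\in\D(R).
\]
Now \eqref{e:S} follows from \eqref{e:LP} and $\sigma>s$.

\emph{The moments.} Let $|\beta|\le\frac dp-d-s$. The $\beta$-th moment of $TF$ is continuous in $F$, so by \eqref{e:fourier} we may assume that $F$ is a tensor product. Then $u=TF$ belongs to $\dot W^{s,p}$ by (ii). Choose $\psi\in\Psi^N([0,1)^d)$ equal to $cx^\beta$ near the origin, where $c>0$. Its dilates $\psi_t=t^{-d}\psi(\cdot/t)$ belong to $\Psi^N([0,t)^d)$, and by dominated convergence
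\[
t^{d+|\beta|}\psi_t(u)\longrightarrow c\int x^\beta u\qquad\text{as }t\to\infty.
\]
If the limit were nonzero, we would have $\Sq^s\{\Psi_Q(u)\}\gtrsim t^{-d-|\beta|-s}\ge t^{-d/p}$ on $[0,t)^d$ for all large $t\in2^{\mathbb N}$. This function would then not belong to $L^p$, contradicting \eqref{e:LP}. \qed

\section{Inhomogeneous spaces and compressions to domains}\label{s:dom}

Let $\Omega$ be either $\R^d$ or a bounded Lipschitz domain. We norm $W^{s,r}(\R^d)$ by $\|f\|_r+\|f\|_{\dot W^{s,r}}$, and define $W^{s,r}(\Omega)$ by restriction. In this section, $T$ is an $s$-smooth singular integral that is also a Calder\'on-Zygmund operator in the sense of \cite{GT}. It then maps $\prod_iL^{p_{ji}}$ into $L^p$, and its kernel representation is valid for bounded compactly supported inputs. Set
\[
T_\Omega(\vec f\,)=T(\one_\Omega f_1,\ldots,\one_\Omega f_m).
\]
As Definition \ref{d:si} requires no regularity in $y$, this is again an $s$-smooth singular integral. Let $N=N_0$. We define $\Psi^\Omega_Q(u)$, and the symbols $\bb^\gamma_\Omega$ of $T_\Omega$, by using only those $\psi\in\Psi^N(Q)$ that are supported in $\Omega$. Both are set to zero when $\ell(Q)>1$.

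\begin{theorem}\label{t:dom}
Let $(p_{ji})$ be a nondegenerate array with target $1<p<\infty$, and let $M>s$ be an integer. If $\Omega\ne\R^d$, assume that $s$ is an integer or that all $p_{jj}$ are finite. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For all $f_1,\ldots,f_m\in C_c^\infty(\R^d)$,
\[
\|T_\Omega(\vec f\,)\|_{W^{s,p}(\Omega)}\lesssim\sum_{j=1}^m\|f_j\|_{W^{s,p_{jj}}(\Omega)}\prod_{i\ne j}\|f_i\|_{L^{p_{ji}}(\Omega)}.
\]
\item[\rm(ii)] $\|T_\Omega(\phi_1,\ldots,\phi_m)\|_{W^{s,p}(\Omega)}\lesssim\ell(Q)^{-s}|Q|^{1/p}$ whenever $\ell(Q)\le9$ and $\phi_i\in\Phi^M(Q)$.
\item[\rm(iii)] For all $|\gamma|\le n$, \ $\sup\big\{\ell(R)^{s-|\gamma|}\avg{\Sq^s_R\bb_\Omega^\gamma}_{p,R}:R\in\D,\ \ell(R)\le1\big\}<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\Omega=\R^d$, let $s=k$ be an integer, and let $p_{ji}=p_i$ with at least two $p_i$ finite. By the Gagliardo-Nirenberg inequality, the right side of (i) is comparable to $\sum_{|\beta|=k}\prod_i\|f_i\|_{W^{\beta_i,p_i}}$. Thus Theorem \ref{t:dom} characterizes the estimate of \cite[Corollary 2.1]{DGW3}.
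\end{remark}

\begin{proof}[Proof of Theorem \ref{t:dom}]
The role of \eqref{e:LP} is played by
\begin{equation}\label{e:LPdom}
\|u\|_{W^{s,p}(\Omega)}\sim\|u\|_{L^p(\Omega)}+\big\|\Sq^s\{\Psi_Q^\Omega(u)\}\big\|_p.
\end{equation}
The right side is controlled by applying \eqref{e:LP} to an extension of $u$. For the converse we use \cite[Theorem 3.2]{Ry}. On a Lipschitz graph domain, that theorem expresses the norm of $F^s_{p,2}=W^{s,p}$ through local means whose kernels are compactly supported in an interior cone, and have any prescribed number, at least $n$, of vanishing moments. Taking $N+n$ moments and a partition of unity, we are led to pairings $\psi(\chi u)$ with $\chi$ smooth. Replacing $\chi$ by its Taylor polynomial of degree $n$ gives
\[
|\psi(\chi u)|\lesssim\Psi^\Omega_Q(u)+\ell(Q)^{n+1}\avg{\one_\Omega u}_{3Q}
\]
for small $Q$, and \eqref{e:LPdom} follows because $n+1>s$.

The implication (i)$\Rightarrow$(ii) follows from \eqref{e:bump}. For (ii)$\Rightarrow$(iii), repeat the estimate of the symbols in \S\ref{ss:main}, with $\ell(R)\le1$ and with \eqref{e:LPdom} in place of \eqref{e:LP}.

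Assume (iii). Stein's extension operator \cite[Ch.\ VI]{St1} is bounded on $W^{k,r}$ for all integers $k\geq0$ and all $1\le r\le\infty$, and by interpolation on $W^{s,r}$ for $1<r<\infty$. It therefore suffices to prove (i) with the norms of the inputs taken on $\R^d$. The Lebesgue bounds for $T$ control $\|T_\Omega(\vec f\,)\|_p$. They also give \eqref{e:W} for $T_\Omega$, through \eqref{e:fourier} with $M=0$.

We now run the arguments of Sections \ref{s:wav}--\ref{s:rep} on the cubes of sidelength at most one, with the conventions
\[
\A_{-1}=0,\qquad\omega_P(f)=\avg f_{7P}\quad\text{for }P\in\D_0.
\]
Then \eqref{e:osc} remains true, and \eqref{e:dor} holds with inhomogeneous norms on the right. The sum in \eqref{e:V} runs over $\ell(P)\le1$, and the growth of $\mu$ is only used on such cubes. Hence Lemma \ref{l:lambda} and the upper bound in Theorem \ref{t:para} hold with inhomogeneous norms.

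In \S\ref{ss:rep}, summing \eqref{e:atoms} over $k\ge0$ recovers $E_0=\eta_0F$. The remaining part $(1-\eta_0)F$ is supported where $\rho\ge\frac12$. For $\ell(Q)\le1$ and $\psi\in\Psi^N(Q)$, estimate \eqref{e:off} gives
\[
|\psi(T_\Omega[(1-\eta_0)F])|\lesssim\ell(Q)^\sigma\int\frac{|F(y)|\,\mathrm dy}{(1+|y-\bar c(Q)|)^{md+\sigma}}\lesssim\ell(Q)^\sigma\inf_Q\prod_i\M f_i.
\]
Since $\sigma>s$, this term may be absorbed in $e_Q$. We obtain \eqref{e:final} with $T_\Omega$, $\Psi_Q^\Omega$ and $\bb_\Omega^\gamma$, and (i) follows from \eqref{e:LPdom}.
\end{proof}

\section{Degenerate exponents}\label{s:deg}

A degenerate index can occur only if $p>1$. Let $\chi\in C_c^\infty(\R^d)$ equal one near the origin, with $0\le\chi\le1$. Denote by $\vec f^{\,j,t}$ the tuple with $f$ in the $j$-th place and $\chi(\cdot/t)$ in all the others. By the size of the kernel, the limit
\[
T_jf=\lim_{t\to\infty}T(\vec f^{\,j,t})=T(1,\ldots,f,\ldots,1)
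\]
exists in the sense of distributions, and is $O(|x|^{-d})$ at infinity.

\begin{theorem}\label{t:deg}
Let $T$ be an $s$-smooth singular integral, and suppose that
\begin{equation}\label{e:deg}
s>\frac dp-\frac d{p_{ij}}\qquad\text{for every degenerate $j$ and every }i\ne j.
\end{equation}
Then \eqref{e:leib} holds if and only if \eqref{e:test} holds and $T_j$ is bounded on $\dot W^{s,p}$ for every degenerate $j$.
\end{theorem}

Condition \eqref{e:deg} is automatic if $sp>d$, and also if all the rows of the array coincide.

\begin{proof}
Let $j$ be degenerate. For $i\ne j$, the $i$-th term of $\LL(\vec f^{\,j,t})$ is $O(t^{d/p-d/p_{ij}-s})$. Hence $\LL(\vec f^{\,j,t})\to\|f\|_{\dot W^{s,p}}$ by \eqref{e:deg}. Necessity now follows from \eqref{e:LP} and Fatou's lemma.

Conversely, \eqref{e:test} gives condition (iii) of Theorem \ref{t:main}, so that Proposition \ref{p:rep} is available. Let $\tau^j_Qf=\tau_Q(1\otimes\cdots\otimes\A_Qf\otimes\cdots\otimes1)$. Apply \eqref{e:rep} to $\vec f^{\,j,t}$ and let $t\to\infty$. Fatou's lemma and the boundedness of $T_j$ give
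\begin{equation}\label{e:lin}
\Big\|\Sq^s\Big\{\sup_{\psi\in\Psi^N(Q)}|\psi(T[\tau^j_Qf])|\Big\}\Big\|_p\lesssim\|f\|_{\dot W^{s,p}}.
\end{equation}
Now expand the Taylor polynomial in \eqref{e:rep} for a general $\vec f$. For degenerate $j$, the monomials with $\gamma_i=0$ for all $i\ne j$ add up to
\[
\tau_Q^jf_j\cdot\prod_{i\ne j}\A_Qf_i(c(Q)).
\]
By \eqref{e:lin}, this group is controlled by the $j$-th term of $\LL(\vec f\,)$. The monomials belonging to no such group are covered by Theorem \ref{t:para}.

Two different groups share only the monomial $\gamma=0$. But if two indices are degenerate, then \eqref{e:deg} says that $sp>d$. Letting $\ell(R)\to\infty$ in \eqref{e:S} then shows that $\bb^0=0$, so that this monomial does not contribute.
\end{proof}

The last result shows that the restrictions on the exponents in Theorem \ref{t:main} and Corollary \ref{c:extra} are needed. It also shows that the conditions \eqref{e:S} do not improve to any $q>p$.

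\begin{proposition}\label{p:ex}
Let $1<p<\infty$ and $sp\le d$. There is an $s$-smooth Calder\'on-Zygmund operator $T$ satisfying \eqref{e:test}, with the following properties.
\begin{itemize}
\item[\rm(a)] It obeys no Leibniz rule of order $s$ with a target $r>p$.
\item[\rm(b)] It fails \eqref{e:leib} if every index is degenerate, and also if some $j$ is degenerate and $p_{ij}<\infty$ for all $i\ne j$. In particular, when $m=2$ it fails \eqref{e:leib} for every degenerate array with target $p$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\delta=d-sp$ and $\mathcal C_0=\{[0,1)^d\}$. Form $\mathcal C_k\subset\D_k$ by keeping all the children of each cube of $\mathcal C_{k-1}$ if $\lfloor k\delta/d\rfloor>\lfloor(k-1)\delta/d\rfloor$, and a single child otherwise. Each cube of $\mathcal C_k$ contains about $2^{(\nu-k)\delta}$ cubes of $\mathcal C_\nu$ for $\nu\geq k$, and the union $X_k$ of $\mathcal C_k$ has measure about $2^{-ksp}$.

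Let $w_Q$ be a sufficiently smooth $L^\infty$-normalized Daubechies wavelet associated with $Q$. Let $\vartheta_Q\in C|Q|^{-1}\Phi^N(Q)$ be nonnegative with integral one. Define
\[
T^\nu(\vec f\,)=\sum_{Q\in\mathcal C_\nu}w_Q\prod_{i=1}^m\vartheta_Q(f_i),\qquad T=\sum_{k\ge1}k^{-2}\,T^{2^k}.
\]
The single scale operators $T^\nu$ satisfy the kernel estimates and the Lebesgue bounds uniformly in $\nu$. By the wavelet characterization of Sobolev spaces,
\begin{equation}\label{e:ex}
\|T^\nu(\vec f\,)\|_{\dot W^{s,r}}^r\sim2^{\nu(sr-d)}\sum_{Q\in\mathcal C_\nu}\prod_i|\vartheta_Q(f_i)|^r,\qquad\|T(\vec f\,)\|_{\dot W^{s,r}}\gtrsim\frac{\|T^\nu(\vec f\,)\|_{\dot W^{s,r}}}{(\log\nu)^2}
\end{equation}
for $\nu=2^k$ and $1<r<\infty$.

Take $r=p$, and let the inputs be bumps on a cube of sidelength $\ell$. If $\ell\ge2^{-\nu}$, the sum in \eqref{e:ex} has $O((2^\nu\ell)^\delta)$ nonzero terms, each bounded by one. If $\ell<2^{-\nu}$, it is $O((2^\nu\ell)^{mdp})$. In both cases $\|T^\nu(\vec\phi\,)\|^p_{\dot W^{s,p}}\lesssim\ell^\delta$, so that $T$ satisfies \eqref{e:test}. If instead $r>p$ and every input is a fixed test function $\phi$ equal to one on $[0,1)^d$, then $\|T^\nu(\phi,\ldots,\phi)\|_{\dot W^{s,r}}^r\sim2^{\nu s(r-p)}$. This proves (a).

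For (b), let $h_\nu=\sum_{k\le\nu}\sum_{P\in\mathcal C_k}\chi_P$, where $0\le\chi_P\in C\Phi^N(2P)$ equals one on $P$. Then $h_\nu\ge\nu$ on $X_\nu$, $\|h_\nu\|_\infty\lesssim\nu$, and $\|h_\nu\|_r\lesssim1$ for $1<r<\infty$. The $\chi_P$ are smooth atoms, which need no vanishing moments since $s>0$ and $p>1$. By \cite[\S4]{FJ},
\[
\|h_\nu\|_{\dot W^{s,p}}^p\lesssim\int\Big(\sum_{k\le\nu}2^{2ks}\one_{X_k}\Big)^{\frac p2}\lesssim\sum_{k\le\nu}2^{ksp}|X_k|\lesssim\nu.
\]
If every index is degenerate, take all the inputs equal to $h_\nu$. By \eqref{e:ex}, the left side of \eqref{e:leib} is $\gtrsim\nu^m/(\log\nu)^2$, while $\LL(\vec f\,)\lesssim\nu^{m-1+1/p}$. In the second case, take $f_j=h_\nu$ and $f_i=\phi$ for $i\ne j$. The left side is then $\gtrsim\nu/(\log\nu)^2$, while $\LL(\vec f\,)\lesssim\nu^{1/p}$.
\end{proof}

\end{document}
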